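\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,shuffle}
\usepackage[margin=3cm,a4paper]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\e}{\mathrm e}
\newcommand{\D}{\mathrm D}
\newcommand{\dif}{\mathrm d}
\newcommand{\tee}{\mathbin{\top}}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bK}{\mathbf K}
\newcommand{\bF}{\mathbf F}
\newcommand{\rD}{\widetilde\Delta}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Exp}{Exp}
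\DeclareMathOperator{\Sh}{Sh}

\title[The branched It\^o formula and isomorphism]{Short proofs of the branched It\^o formula and of the It\^o--Stratonovich isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bellingeri, Ferrucci and Tapia proved an It\^o formula for equations driven by branched rough paths, and constructed an explicit natural isomorphism from the Connes--Kreimer Hopf algebra to the shuffle algebra over its primitive elements. We prove both theorems from the definitions. The common starting point is a two-line computation that writes every forest as a sum of formal integrals against primitives. Cofreeness of the Connes--Kreimer coalgebra, on which the earlier proofs rest, is not used and comes out as a by-product. No duality, pre-Lie structure or enveloping algebra is needed. The only result quoted is the sewing lemma, for the It\^o formula.
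\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

For continuous semimartingales $X,Y$ starting at zero, It\^o integration obeys the product rule
\[
X_tY_t=\int_0^tX\,\dif Y+\int_0^tY\,\dif X+[X,Y]_t .
\]
This can be read in two ways. First, a product is a sum of integrals once the bracket is admitted as an integrator, which leads to It\^o's formula. Second, half of the bracket can be absorbed into each integral, which leads to Stratonovich calculus and its ordinary Leibniz rule.

Geometric rough paths \cite{Lyo98} are indexed by a shuffle algebra and obey the Leibniz rule. Branched rough paths \cite{Gub10} are indexed by the Connes--Kreimer Hopf algebra $\cH$ \cite{CK98} and need not obey it. Kelly \cite{Kel12} and Hairer and Kelly \cite{HK15} carried the two readings over to the branched setting by choosing extensions of the rough path. For the second reading, Boedihardjo and Chevyrev \cite{BC19} replaced the extension by an isomorphism that depends on a basis.

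Bellingeri, Ferrucci and Tapia \cite{BFT} removed these choices. Their paper has two main theorems. One is an It\^o formula whose integrators are indexed by the space $\cP$ of primitive elements of $\cH$ \cite[Theorem 2.14]{BFT}. The other is an explicit natural Hopf isomorphism $\Log$ from $\cH$ to the shuffle algebra over $\cP$ \cite[Theorem 3.4]{BFT}, which extends Hoffman's logarithm \cite{Hof00}. Both are built on Foissy's theorem that $\cH$ is a cofree coalgebra \cite{Foi02}. Foissy and Patras \cite{FP24} have since reproved and generalised the isomorphism, again starting from cofreeness.

We give direct proofs of both theorems. In Section~\ref{sec:alg} we establish the identity
\[
h=\varepsilon(h)\one+h_{(1)}\tee\pi h_{(2)},
\]
where $\pi$ takes values in $\cP$ and the natural growth $h\tee p$ plays the role of $\int h\,\dif p$. In Section~\ref{sec:ito} this identity becomes a fundamental theorem of calculus for controlled paths, of which the It\^o formula, Theorem~\ref{thm:ito}, is an instance. In Section~\ref{sec:iso} it shows that iterated integrals of primitives span $\cH$. The map $\Log$ sends such an integral to the corresponding word plus shorter words, and this one observation gives bijectivity of $\Log$, the formulae for its inverse, and Foissy's theorem. That is Theorem~\ref{thm:iso}, whose proof does not depend on Section~\ref{sec:ito}. We close with a comparison with the earlier proofs and an account of what is borrowed from them.

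\section{Algebraic preliminaries}\label{sec:alg}

\subsection{Forests and natural growth}
Let $U$ be a finite-dimensional real vector space. The space $\cH=\cH(U)$ is spanned by non-planar rooted forests whose vertices are decorated, multilinearly, by elements of $U$. It is graded by the \emph{weight} $|f|$, the number of vertices. The product is disjoint union, with the empty forest $\one$ as unit. Call a set $R$ of vertices a \emph{trunk} if it contains all ancestors of its elements. The coproduct is
\[
\Delta f=\sum_{R\text{ trunk of }f}(f\setminus R)\otimes R ,
\]
and the counit $\varepsilon$ is the coefficient of $\one$. We write $\Delta h=h_{(1)}\otimes h_{(2)}$, omitting the sum. For $h\in\cH_+\coloneqq\ker\varepsilon$ we write
\[
\rD h\coloneqq\Delta h-h\otimes\one-\one\otimes h=h'\otimes h'',\qquad
(\rD\otimes\id)\rD h=(\id\otimes\rD)\rD h=h'\otimes h''\otimes h'''.
\]
The primitive elements form the graded subspace $\cP\coloneqq\ker\rD$ of $\cH_+$.

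For forests $f,g$, let $G_fg$ be the sum, over the vertices $v$ of $g$, of the forest obtained by attaching all roots of $f$ to $v$. In particular $G_f\one=0$ and $G_\one g=|g|g$. \emph{Natural growth} \cite{BK00,Foi02} is the bilinear operation given by $f\tee g\coloneqq G_fg/|g|$ for $g\neq\one$. We use it as a weight-preserving linear map $\top\colon\cH\otimes\cP\to\cH_+$.

\begin{lemma}[Cocycle identity, \cite{BK00}]\label{lem:cocycle}
For $h\in\cH$ and $p\in\cP$,
\begin{equation}\label{eq:cocycle}
\one\tee p=p,\qquad \Delta(h\tee p)=(h\tee p)\otimes\one+h_{(1)}\otimes(h_{(2)}\tee p).
\end{equation}
\end{lemma}

\begin{proof}
Attach $f$ to the vertex $v$ of $g$. A trunk of the result is either a trunk of $g$ that misses $v$, or a trunk of $g$ that contains $v$ together with any trunk of $f$. Summing over $v$ gives
\[
\Delta G_fg=G_fg_{(1)}\otimes g_{(2)}+f_{(1)}g_{(1)}\otimes G_{f_{(2)}}g_{(2)} .
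\]
By linearity we may take $g=p$ homogeneous and primitive. Now use $G_f\one=0$ and divide by $|p|$.
\end{proof}

\subsection{Every forest is an integral}

\begin{lemma}\label{lem:key}
There is a unique linear map $\pi\colon\cH\to\cP$ such that
\begin{equation}\label{eq:key}
h=\varepsilon(h)\one+h_{(1)}\tee\pi h_{(2)}\qquad\text{for all }h\in\cH .
\end{equation}
It preserves weight and is the identity on $\cP$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:key} says that $\pi\one=0$ and that
\begin{equation}\label{eq:pi}
\pi h=h-h'\tee\pi h''\qquad\text{for }h\in\cH_+ .
\end{equation}
This defines $\pi$ by induction on weight, provided the right-hand side is primitive. It is, because \eqref{eq:cocycle} and then \eqref{eq:pi} in lower weight give
\[
\rD(h'\tee\pi h'')=h'\otimes\pi h''+h'\otimes(h''\tee\pi h''')=h'\otimes h''=\rD h .
\]
The last two assertions are read off from \eqref{eq:pi}.
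\end{proof}

Formula \eqref{eq:pi} is Foissy's recursion \cite[Theorem 9.6]{Foi02}, so $\pi$ is the projection used in \cite{BFT}.

\section{The It\^o formula}\label{sec:ito}

\subsection{Rough paths and controlled paths}
Fix $\rho\geq1$, put $N\coloneqq\lfloor\rho\rfloor$, and let $\omega(s,t)$, $0\le s\le t\le T$, be a control: a continuous superadditive non-negative function vanishing on the diagonal. We abbreviate $r\coloneqq\omega(s,t)^{1/\rho}$. The letters $V,W,E$ denote finite-dimensional vector spaces, and $U=V^*$.

A \emph{branched rough path} over $V$ is a family of linear forms $\bX_{s,t}$ on the forests of weight at most $N$ which, within that range, is unital and multiplicative and satisfies
\[
\bX_{s,t}(h)=\bX_{s,u}(h_{(1)})\,\bX_{u,t}(h_{(2)})\quad(s\le u\le t),\qquad \bX_{s,t}(f)=O(r^{|f|}).
\]
Extend $\bX_{s,t}$ to a character of $\cH$ by letting it vanish on trees of weight greater than $N$. The bound then holds for each forest, and
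\[
\Gamma_{s,t}h\coloneqq\bX_{s,t}(h_{(1)})\,h_{(2)}
\]
is an algebra endomorphism of $\cH$. Chen's relation above reads $\bX_{s,t}=\bX_{u,t}\circ\Gamma_{s,u}$ in weight at most $N$. On $E\otimes\cH$ and $E\otimes\cH\otimes\cP$, graded by total weight, $\Gamma_{s,t}$ acts on the factor $\cH$.

Let $A,B$ be bounded functions of $(s,t)$ with values in a finite-dimensional subspace of one of these spaces. We write $A\approx_mB$ if, for each $n<m$, the component of $A-B$ of weight $n$ is $O(r^{m-n})$. This relation ignores terms of weight at least $m$. It is preserved by products and by weight-preserving linear maps. It is also preserved by $\Gamma_{s,t}$, since the part of $\Gamma_{s,t}$ that lowers weight by $j$ is $O(r^j)$.

\begin{definition}
Let $1\le m\le N+1$. A bounded path $\bZ$ in $E\otimes\cH$, of weight at most $N$, is \emph{controlled of order $m$} if $\bZ_t\approx_m\Gamma_{s,t}\bZ_s$. We write $\bZ=Z+\bZ^+$, where the \emph{trace} $Z$ is the component of weight zero. An \emph{integrand} is a bounded path $\bK$ in $E\otimes\cH\otimes\cP$, of weight at most $N$, with $\bK_t\approx_{N+1}\Gamma_{s,t}\bK_s$.
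\end{definition}

Primitives have weight at least one. Hence an $E\otimes\cP$-valued controlled path of order $N$, which is what is integrated in \cite{BFT}, is an integrand once the terms of total weight greater than $N$ are dropped. These terms play no part in the integral, and we drop them without comment.

For $\varphi\in C^{N+1}(W,E)$ and $\bZ\in W\otimes\cH$ put
\begin{equation}\label{eq:taylor}
\varphi(\bZ)\coloneqq\sum_{n=0}^N\frac1{n!}\,\D^n\varphi(Z)(\bZ^+,\dots,\bZ^+)\in E\otimes\cH ,
\end{equation}
where the factors in $\cH$ are multiplied and terms of weight greater than $N$ are dropped.

\begin{lemma}[Composition, cf.\ {\cite[Lemma 8.4]{Gub10}}]\label{lem:comp}
If $\bZ$ is controlled of order $m$, so is $\varphi(\bZ)$.
\end{lemma}

\begin{proof}
Let $\tau$ be the Taylor polynomial of $\varphi$ at $Z_s$ of degree $N$. Its coefficients are bounded in $s$. Being a polynomial, it can be evaluated on $W\otimes\cH$ with the product of $\cH$. This evaluation agrees with \eqref{eq:taylor} up to weight $N$ and commutes with the algebra morphism $\Gamma_{s,t}$. Therefore
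\[
\Gamma_{s,t}\varphi(\bZ_s)\approx_m\Gamma_{s,t}\tau(\bZ_s)=\tau(\Gamma_{s,t}\bZ_s)\approx_m\tau(\bZ_t)\approx_m\varphi(\bZ_t).
\]
For the last step, $Z_t-Z_s=O(r)$ gives $\D^n(\varphi-\tau)(Z_t)=O(r^{N+1-n})$, and in \eqref{eq:taylor} this derivative multiplies terms of weight at least $n$.
\end{proof}

We use the sewing lemma in the following form \cite[Theorem 3.3.1]{Lyo98}. Suppose that $\Xi_{s,t}\in E$ satisfies $\Xi_{s,t}-\Xi_{s,u}-\Xi_{u,t}=O(\omega(s,t)^\theta)$ for $s\le u\le t$ and some $\theta>1$. Then the sums $\sum\Xi_{u,v}$ over partitions of $[s,t]$ converge as the mesh tends to zero. The limit is additive over adjacent intervals and equals $\Xi_{s,t}+O(\omega(s,t)^\theta)$.

Put $\partial h\coloneqq h_{(1)}\otimes\pi h_{(2)}$, so that \eqref{eq:key} becomes $\top\partial\bZ=\bZ^+$.

\begin{lemma}[Fundamental theorem of calculus]\label{lem:ftc}\leavevmode
\begin{enumerate}
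\item If $\bK$ is an integrand, then $\int_s^t\bK\,\dif\bX\coloneqq\lim\sum_{[u,v]}\bX_{u,v}(\top\bK_u)$ exists. For any $z\in E$, the path $z+\int_0^t\bK\,\dif\bX+\top\bK_t$ is controlled of order $N+1$.
\item If $\bZ$ is controlled of order $N+1$, then $\partial\bZ$ is an integrand and $Z_t-Z_s=\int_s^t\partial\bZ\,\dif\bX$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\Xi_{s,t}\coloneqq\bX_{s,t}(\top\bK_s)$. Applying $\bX_{s,t}\otimes\id$ to \eqref{eq:cocycle} gives
\begin{equation}\label{eq:shift}
\Gamma_{s,t}\top\bK_s=\Xi_{s,t}+\top\Gamma_{s,t}\bK_s\approx_{N+1}\Xi_{s,t}+\top\bK_t .
\end{equation}
Write this for the pair $(s,u)$ and apply $\bX_{u,t}$. By Chen's relation, $\Xi_{s,t}=\Xi_{s,u}+\Xi_{u,t}+O(r^{N+1})$. As $N+1>\rho$, the integral exists and equals $\Xi_{s,t}+O(r^{N+1})$. Adding $z+\int_0^s\bK\,\dif\bX$ to \eqref{eq:shift} gives the second claim.

(2) The map $\partial$ preserves weight, and it commutes with $\Gamma_{s,t}$ by coassociativity. So $\partial\bZ$ is an integrand. By \eqref{eq:key},
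\[
\bX_{s,t}(\top\partial\bZ_s)=\bX_{s,t}(\bZ_s^+)=\varepsilon(\Gamma_{s,t}\bZ_s)-Z_s=Z_t-Z_s+O(r^{N+1}).
\]
The Riemann sums thus telescope, up to an error that vanishes with the mesh.
\end{proof}

\subsection{Change of variables for differential equations}
Let $F\colon W\to W\otimes\cP$ be smooth, with components of weight at most $N$. As in \cite[Definition 2.8]{BFT}, a path $Y$ solves
\begin{equation}\label{eq:rde}
\dif Y=F(Y)\,\dif\bX,\qquad Y_0=y_0,
\end{equation}
if it is the trace of a controlled path $\bY$ of order $N$ that agrees, in weights less than $N$, with
\begin{equation}\label{eq:rhs}
y_0+\int_0^tF(\bY)\,\dif\bX+\top F(\bY_t).
\end{equation}
For $y\in W$, define $\widehat F(y)\in W\otimes\cH$ and $\bF\varphi(y)\in E\otimes\cH$, up to weight $N$, by
\begin{equation}\label{eq:fixed}
\widehat F(y)=y+\top F(\widehat F(y)),\qquad \bF\varphi(y)\coloneqq\varphi(\widehat F(y)).
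\end{equation}
The first equation has exactly one solution, because the component of $\top F(\bZ)$ of weight $n$ depends only on the components of $\bZ$ of weight less than $n$.

\begin{remark}
These are the coefficients of \cite[Definition 2.10]{BFT}. Indeed, pairing \eqref{eq:fixed} with a linear form $a$ on $\cH$ that vanishes on $\one$ gives the recursion stated there:
\[
\widehat F_a=F_{\pi^*a}+\bF_{a^1}F_{\pi^*a^0},\qquad
\bF_a\varphi=\sum_{n\ge1}\frac1{n!}\,\D^n\varphi\,(\widehat F_{a^{(1)}},\dots,\widehat F_{a^{(n)}}).
\]
Here $a\mapsto a^1\otimes a^0$ and $a\mapsto a^{(1)}\otimes\dots\otimes a^{(n)}$ are the transposes of natural growth and of the $n$-fold product on $\cH_+$. The symbol $\partial$ below is implicit in \cite{BFT}, where an integrand is identified with its image under $\top$.
\end{remark}

\begin{theorem}[It\^o formula, {\cite[Theorem 2.14]{BFT}}]\label{thm:ito}
Let $Y$ solve \eqref{eq:rde} and let $\varphi\in C^{N+1}(W,E)$. Then $\partial\bF\varphi(Y)$ is an integrand, and
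\[
\varphi(Y_t)=\varphi(Y_s)+\int_s^t\partial\bF\varphi(Y_u)\,\dif\bX_u .
\]
\end{theorem}

\begin{proof}
Let $\bZ_t$ be the path \eqref{eq:rhs}. It is controlled of order $N+1$ by Lemmas~\ref{lem:comp} and~\ref{lem:ftc}(1). It agrees with $\bY$ in weights less than $N$, so $\bZ_t=Y_t+\top F(\bZ_t)$, that is, $\bZ_t=\widehat F(Y_t)$. By Lemma~\ref{lem:comp}, $\bF\varphi(Y)=\varphi(\bZ)$ is controlled of order $N+1$. Its trace is $\varphi(Y)$, and Lemma~\ref{lem:ftc}(2) concludes.
\end{proof}

\section{The It\^o--Stratonovich isomorphism}\label{sec:iso}

\subsection{From forests to shuffles}
The shuffle Hopf algebra $\Sh(\cP)$ is the space $\bigoplus_{n\ge0}\cP^{\otimes n}$ of words. Its coproduct is deconcatenation, its unit is the empty word, and its product is determined by
\begin{equation}\label{eq:shuffle}
(u\otimes p)\shuffle(v\otimes q)=\bigl(u\shuffle(v\otimes q)\bigr)\otimes p+\bigl((u\otimes p)\shuffle v\bigr)\otimes q
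\end{equation}
for words $u,v$ and letters $p,q$. Let $\pi_n$ be the projection onto words of length $n$. Define \emph{iterated integration} $I\colon\Sh(\cP)\to\cH$ by $I(1)=\one$ and $I(w\otimes p)=I(w)\tee p$.

Linear maps $\cH\to\cH$ have the convolution product $(A*B)h=A(h_{(1)})B(h_{(2)})$, with unit $\one\varepsilon$. Put $J\coloneqq\id-\one\varepsilon$. Since $J^{*n}$ vanishes in weights less than $n$, the \emph{Eulerian idempotent}
\[
\e\coloneqq\sum_{n\ge1}\frac{(-1)^{n-1}}nJ^{*n}
\]
is well defined, and $\e\one=0$. We need only the following classical fact about it.

\begin{lemma}[cf.\ \cite{Pat93}]\label{lem:euler}
We have $\e(p)=p$ for $p\in\cP$, and $\e(xy)=0$ for $x,y\in\cH_+$.
\end{lemma}

\begin{proof}
For $h\in\cH_+$, the expression $\id^{*k}(h)=\sum_{n\ge1}\binom knJ^{*n}(h)$ is a polynomial in $k\in\mathbb N$ with no constant term and with linear coefficient $\e(h)$. For $h=p$ it equals $kp$. For $h=xy$ it equals $\id^{*k}(x)\,\id^{*k}(y)$, because $\cH$ is commutative, and so it is divisible by $k^2$.
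\end{proof}

\begin{theorem}[Natural isomorphism, {\cite[Theorem 3.4]{BFT}}]\label{thm:iso}\leavevmode
\begin{enumerate}
\item Exactly one coalgebra morphism $\Log\colon\cH\to\Sh(\cP)$ satisfies $\pi_1\circ\Log=\pi\circ\e$. It sends $\one$ to $1$, and on $\cH_+$ it is
\begin{equation}\label{eq:log}
\Log=\sum_{n\ge1}(\pi\circ\e)^{\otimes n}\circ\rD^{\,n-1}.
\end{equation}
It is a weight-preserving isomorphism of Hopf algebras and is the identity on $\cP$.
\item The map $I$ is a coalgebra isomorphism, and $\pi\circ I=\pi_1$. Use it to identify the two underlying spaces. Let $\Exp\coloneqq\Log^{-1}$, and write $A^m_n\coloneqq\pi_m\circ A\circ\pi_n$. Then, for $1\le m\le n$,
\begin{gather}
\Log^m_n=\sum_{\substack{n_1+\dots+n_m=n\\ n_i\ge1}}(\pi\circ\e\circ\pi_{n_1})\otimes\dots\otimes(\pi\circ\e\circ\pi_{n_m}),\label{eq:blocks}\\
\Exp=\id+\sum_{k\ge1}(-1)^k\sum_{1\le n_0<\dots<n_k}\Log^{n_0}_{n_1}\circ\dots\circ\Log^{n_{k-1}}_{n_k},\label{eq:exp}\\
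\Exp^n_n=\id_{\cP^{\otimes n}},\qquad\Exp^m_n=-\sum_{m\le k<n}\Exp^m_k\circ\Log^k_n\quad(m<n).\label{eq:rec}
\end{gather}
\item $\Log$ and $\Exp$ are natural in $U$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\lambda\coloneqq\pi\circ\e$. By Lemmas~\ref{lem:key} and~\ref{lem:euler}, $\lambda$ preserves weight, is the identity on $\cP$, and satisfies $\lambda(xy)=\lambda(x)\varepsilon(y)+\varepsilon(x)\lambda(y)$ for all $x,y\in\cH$. Define $\Log$ by \eqref{eq:log}. It too preserves weight and is the identity on $\cP$. As $\lambda\one=0$, we may replace $\rD$ by $\Delta$ in \eqref{eq:log}, so that
\begin{equation}\label{eq:logrec}
\Log h=\varepsilon(h)+\Log(h_{(1)})\otimes\lambda h_{(2)} .
\end{equation}

\emph{Coproduct and uniqueness.} A linear map $\Phi\colon\cH\to\Sh(\cP)$ with components $\Phi_n=\pi_n\circ\Phi$ is a coalgebra morphism exactly when $\Phi_0=\varepsilon$ and $\Phi_{m+n}=(\Phi_m\otimes\Phi_n)\Delta$ for all $m,n$. By coassociativity, this means that $\Phi_0=\varepsilon$ and $\Phi_n=\Phi_1^{\otimes n}\Delta^{n-1}$ for $n\ge1$. With $\Phi_1=\lambda$ this is \eqref{eq:log}.

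\emph{Product.} Let $x,y\in\cH_+$ be homogeneous. By \eqref{eq:logrec}, induction on $|x|+|y|$, and \eqref{eq:shuffle},
\begin{align*}
\Log(xy)&=\Log(x_{(1)}y)\otimes\lambda x_{(2)}+\Log(xy_{(1)})\otimes\lambda y_{(2)}\\
&=(\Log x_{(1)}\shuffle\Log y)\otimes\lambda x_{(2)}+(\Log x\shuffle\Log y_{(1)})\otimes\lambda y_{(2)}=\Log x\shuffle\Log y .
\end{align*}
The induction applies because $\lambda\one=0$, and the case in which a factor is $\one$ is trivial.

\emph{Bijectivity.} The map $I$ is onto, by \eqref{eq:key} and induction on weight. It is a coalgebra morphism, by \eqref{eq:cocycle} and induction on length. So for a non-empty word $w$,
\begin{equation}\label{eq:tri}
\Log I(w)=\sum_{w=w_1\otimes\dots\otimes w_m}\lambda I(w_1)\otimes\dots\otimes\lambda I(w_m),
\end{equation}
where the sum runs over all ways of cutting $w$ into non-empty words. Cutting $w$ into letters contributes $w$ itself, and every other term is shorter. Thus $\Log\circ I=\id+L$, where $L$ strictly lowers length, and this map has the inverse $\sum_{k\ge0}(-L)^k$. It follows that the surjection $I$ is injective, and then that $\Log$ is bijective. A bijective bialgebra morphism between Hopf algebras is a Hopf isomorphism, so (1) is proved.

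\emph{Formulae.} The map $\pi_1\circ I^{-1}$ satisfies \eqref{eq:key} on each $I(w)$, so it equals $\pi$. Equation \eqref{eq:blocks} is \eqref{eq:tri}. Equation \eqref{eq:exp} is the series $\sum_k(-L)^k$ with $L=\sum_{1\le m<n}\Log^m_n$. Equation \eqref{eq:rec} is $\Exp\circ\Log=\id$ written in components.

\emph{Naturality.} Applying a linear map to the decorations commutes with the product, the coproduct and $\top$. It therefore commutes with $\e$, with $\pi$ by \eqref{eq:pi}, and hence with $\Log$ and its inverse.
\end{proof}

\begin{remark}[Commutative $\mathbf B_\infty$-algebras]
The proof of (1) and (2) uses only that $\cH$ is a graded connected commutative bialgebra with a weight-preserving operation satisfying \eqref{eq:cocycle}. On a tensor coalgebra, appending a letter is such an operation. The theorem therefore holds for every graded commutative $\mathbf B_\infty$-algebra, naturally with respect to Hopf morphisms that commute with $\pi$. This is the extension described in \cite[Remark 3.5]{BFT}.
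\end{remark}

\begin{example}
For $p,q\in\cP$, equation \eqref{eq:key} reads $pq=p\tee q+q\tee p+\pi(pq)$. This is the product rule of the introduction, with $\pi(pq)$ as the bracket. Since $\e(p\tee q)=p\tee q-\frac12pq$, we find $\Exp(p\otimes q)=p\tee q+\frac12\pi(pq)$, which is the Stratonovich integral.
\end{example}

\subsection{Comparison with earlier proofs}

The proof of Theorem~\ref{thm:iso} in \cite{BFT} starts from Foissy's theorem that $I$ is bijective, which supplies the projection $\pi$. It applies the universal property of cofree coalgebras once to construct $\Log$, and once more, on $\cH\otimes\cH$, to prove multiplicativity. It then inverts $\Log$ by triangularity. Foissy and Patras \cite{FP24} assume cofreeness. In the graded case they pass to the dual and replace free generators by their images under a Lie idempotent, a device also found in \cite{AS05}. Their results cover other idempotents and ungraded algebras, which we do not treat. The existence of some isomorphism with a shuffle algebra goes back to Foissy; see \cite{Foi02} and \cite[Theorem 28]{Foi18}.

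For forests, each of these routes requires a separate proof that $I$ is injective and surjective before the product is considered. We reverse the order. The recursion \eqref{eq:pi} is taken as the definition of $\pi$, which makes surjectivity immediate. Injectivity then costs nothing, because it follows from the triangularity that is needed anyway to compute $\Exp$. When cofreeness is a hypothesis, as for abstract $\mathbf B_\infty$-algebras, the saving is smaller: a two-line induction replaces the universal property or the passage to the dual.

The separate ingredients are known. The map $\Log$ and its inversion by a geometric series are from \cite{BFT}. The computation in Lemma~\ref{lem:key} is of the kind used by Loday and Ronco for infinitesimal bialgebras \cite{LR06}. Reading $\e$ off the convolution powers of the identity follows Patras \cite{Pat93}. The product step is a form of the classical link between derivations and shuffles \cite{Ree58}.

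For Theorem~\ref{thm:ito}, the route in \cite{BFT} passes through the dual Grossman--Larson algebra. It uses the freeness of that algebra, a combinatorial transpose of natural growth, the Oudom--Guin construction, a proof that $\bF$ is a Hopf morphism, and a Davie expansion. We avoid these steps by staying in the commutative algebra $\cH$, where $\bF\varphi$ is just $\varphi$ evaluated at the fixed point \eqref{eq:fixed}. That point of view, and the proof of Lemma~\ref{lem:comp}, are borrowed from regularity structures \cite[\S4.2]{Hai14}. Lemma~\ref{lem:ftc}(1) is the usual construction of the rough integral from a cocycle \cite{Gub10}; see also \cite{BHLZ26}. A version of Lemma~\ref{lem:ftc}(2) is stated without proof in \cite[Remark 2.15]{BFT}, after the It\^o formula. Here it is proved first, from \eqref{eq:key}, and the It\^o formula follows from it.

\begin{thebibliography}{BHLZ26}

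\bibitem[AS05]{AS05} M.~Aguiar and F.~Sottile, \emph{Cocommutative Hopf algebras of permutations and trees}, J. Algebraic Combin. \textbf{22} (2005).

\bibitem[BFT23]{BFT} C.~Bellingeri, E.~Ferrucci and N.~Tapia, \emph{Branched It\^o formula and natural It\^o--Stratonovich isomorphism}, arXiv:2312.04523.

\bibitem[BC19]{BC19} H.~Boedihardjo and I.~Chevyrev, \emph{An isomorphism between branched and geometric rough paths}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{55} (2019).

\bibitem[BK00]{BK00} D.~J.~Broadhurst and D.~Kreimer, \emph{Towards cohomology of renormalization: bigrading the combinatorial Hopf algebra of rooted trees}, Comm. Math. Phys. \textbf{215} (2000).

\bibitem[BHLZ26]{BHLZ26} Y.~Bruned, Y.~Hou, P.~Laubie and Z.~Zhu, \emph{Banach fixed point and flow approach for rough analysis}, arXiv:2602.17437.

\bibitem[CK98]{CK98} A.~Connes and D.~Kreimer, \emph{Hopf algebras, renormalization and noncommutative geometry}, Comm. Math. Phys. \textbf{199} (1998).

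\bibitem[Foi02]{Foi02} L.~Foissy, \emph{Finite dimensional comodules over the Hopf algebra of rooted trees}, J. Algebra \textbf{255} (2002).

\bibitem[Foi18]{Foi18} L.~Foissy, \emph{Cofree Com-PreLie algebras}, arXiv:1802.07642.

\bibitem[FP24]{FP24} L.~Foissy and F.~Patras, \emph{Commutative $B_\infty$-algebras are shuffle algebras}, arXiv:2401.13317.

\bibitem[Gub10]{Gub10} M.~Gubinelli, \emph{Ramification of rough paths}, J. Differential Equations \textbf{248} (2010).

\bibitem[Hai14]{Hai14} M.~Hairer, \emph{A theory of regularity structures}, Invent. Math. \textbf{198} (2014).

\bibitem[HK15]{HK15} M.~Hairer and D.~Kelly, \emph{Geometric versus non-geometric rough paths}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{51} (2015).

\bibitem[Hof00]{Hof00} M.~E.~Hoffman, \emph{Quasi-shuffle products}, J. Algebraic Combin. \textbf{11} (2000).

\bibitem[Kel12]{Kel12} D.~Kelly, \emph{It\^o corrections in stochastic equations}, PhD thesis, University of Warwick, 2012.

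\bibitem[LR06]{LR06} J.-L.~Loday and M.~Ronco, \emph{On the structure of cofree Hopf algebras}, J. Reine Angew. Math. \textbf{592} (2006).

\bibitem[Lyo98]{Lyo98} T.~Lyons, \emph{Differential equations driven by rough signals}, Rev. Mat. Iberoamericana \textbf{14} (1998).

\bibitem[Pat93]{Pat93} F.~Patras, \emph{La d\'ecomposition en poids des alg\`ebres de Hopf}, Ann. Inst. Fourier \textbf{43} (1993).

\bibitem[Ree58]{Ree58} R.~Ree, \emph{Lie elements and an algebra associated with shuffles}, Ann. of Math. \textbf{68} (1958).

\end{thebibliography}

\end{document}
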